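\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Non-local approximation of the Griffith functional: a short proof]{A short proof of the non-local approximation of the Griffith functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

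\begin{abstract}
Scilla and Solombrino showed that Griffith energies with a convex bulk density of $p$-growth, $p>1$, are $\Gamma$-limits of non-local functionals of Braides--Dal Maso type. We give a short proof of their theorem, at full strength and in every dimension $d\ge1$. It uses no compactness theorem in $GSBD$, no density theorem and no one-dimensional $\Gamma$-convergence result.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the approximation of the brittle fracture energy
\begin{equation}\label{griffith}
\alpha\int_\Omega W(\E u)\dd x+2\beta\,\hd(J_u)
\end{equation}
by the non-local functionals
\begin{equation}\label{nonlocal}
\frac1\e\int_\Omega f\Big(\e\fint_{B_\e(x)\cap\Omega}W(\E u(y))\dd y\Big)\dd x .
\end{equation}
Here $u$ is a displacement of the body $\Omega\subset\R^d$, with symmetrized gradient $\E u$ and jump set $J_u$, and $W$ is convex with $p$-growth. The nondecreasing function $f$ has slope $\alpha$ at the origin and limit $\beta$ at infinity. The energy \eqref{griffith} comes from the variational theory of fracture \cite{FM}, and its natural domain is Dal Maso's space $GSBD^p(\Omega)$ \cite{DM}.

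Like the phase-field energies of Ambrosio and Tortorelli \cite{AT}, the functionals \eqref{nonlocal} are defined on Sobolev spaces and contain no surface term. They were introduced, with $|\nabla u|^2$ in place of $W(\E u)$, by Braides and Dal Maso \cite{BDM}. Negri \cite{Neg} treated the density $|\E u|^p$ in $SBD$. The $\Gamma$-convergence of \eqref{nonlocal} to \eqref{griffith}, for general $W$ and without $L^\infty$ bounds, is due to Scilla and Solombrino \cite{SS}.

In \cite{SS} the lower bound is assembled from separate estimates. A rough one gives access to the compactness theorem in $GSBD$ \cite{CCcomp}. The sharp bulk constant is found by averaging the displacements on balls. The sharp surface constant is found by averaging them on discs, slicing the energy and applying the one-dimensional theorem \cite[Theorem~3.30]{Bra}. The last two estimates are then merged by localization. The upper bound rests on the density theorems of Chambolle and Crismale \cite{CCdens} and of Cortesani and Toader \cite{CT}. The same scheme is followed in \cite{FSS} for anisotropic kernels. Marziani and Solombrino \cite{MS} allow heterogeneous densities and convergence in measure. They estimate the bulk term by a blow-up based on a Korn inequality in $GSBD^p$, and they also rely on the compactness, one-dimensional and density theorems.

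\emph{Our results:} We reprove the two main theorems of \cite{SS}, stated below as Theorems~\ref{thm:main} and~\ref{thm:main2}, without any of these tools. Apart from textbook measure theory and $BV$ calculus, we only need the description of the slices and of the jump set of a single $GBD$ function (Theorem~\ref{thm:DM}). We do not address the extensions in \cite{FSS,MS}. The argument has three steps.

First, we attach to a displacement $u$ an explicit cut-off function $\phi$, which differs from $1$ only where $f$ is almost saturated (Lemma~\ref{lem:cutoff}). The energy of that region bounds $\beta\int|\nabla\phi|$, up to a factor close to $1$. A distance function and the coarea formula already appear in \cite[Proposition~4.1]{SS}. The difference here is that the transition layer has almost the full width $\e$, so that the constant is sharp.

Second, we differentiate $\phi\,\ee^{\ii k\la u,\xi\ra}$ in the direction $\xi$ and let $\e\to0$ (Lemma~\ref{lem:closure}). This gives one inequality between measures. Letting $k\to\infty$ in it shows that the limit is in $GSBD$ and identifies its strain. Optimizing in $k$ gives the surface term, with the factor $2=|\ee^{\ii\pi}-1|$. The bulk and surface terms are paid for on disjoint sets, so their estimates simply add up. The chain-rule method is adapted from the proofs of the $SBV$ compactness theorem by Ambrosio \cite{Amb} and by Alberti and Mantegazza \cite{AM}. Inequalities of the type in Lemma~\ref{lem:closure} are familiar from phase fields \cite{AT} and from collapsing voids \cite{BCS,CF}.

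Third, we build a recovery sequence for an arbitrary $u$ of finite energy from its piecewise affine interpolant on a grid of size $\delta\e$. Averaging over translations of a grid is a device used by Gobbino \cite{Gob} and, in elasticity, by Chambolle \cite{Cha} and Iurlano \cite{Iur}. We use the simplicial version of Conti, Focardi and Iurlano \cite{CFI}. As in \cite{Cha,Iur,CFI}, we split $J_u$ into a compact part and a small remainder. Our observation is that for \eqref{nonlocal} no cutting and gluing is needed: the energy only sees the $\e$-neighbourhood of the broken cells, whose volume already gives the sharp constant. One change of variables deals with $\partial\Omega$. This step takes more space than the upper bound in \cite{SS}, but it replaces both density theorems.

\emph{Outline of the paper:} Section~\ref{sec:prelim} lists the facts we use, and Section~\ref{sec:model} states the theorems. The three steps occupy Sections~\ref{sec:comp}, \ref{sec:below} and~\ref{sec:above}, which prove compactness, the lower bound and the upper bound.

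\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
Throughout, $1<p<\infty$ and $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary. We write $\chi_A$ for the characteristic function of $A$, $\omega_d:=\Ld(B_1)$ and $\partial_\xi:=\la\xi,\nabla\ra$. Since $\partial\Omega$ is Lipschitz, there is $\kappa>0$ with
\begin{equation}\label{kappa}
\Ld(B_r(x)\cap\Omega)\ge\kappa\,\omega_dr^d\qquad\text{for }x\in\Omega,\ 0<r\le1 .
\end{equation}
For $w\in L^1(\Omega)$ and $x\in\Omega$ we put $\M_\e w(x):=\fint_{B_\e(x)\cap\Omega}w\dd y$.

Our notation for $BV$ and $(G)SBV$ is that of \cite{AFP}. The space $GSBV^p$ consists of the $GSBV$ functions with $\nabla u\in L^p$ and $\hd(J_u)<\infty$. For a $BV_{\rm loc}$ function $v$ of one variable we write $Dv=\dot v\,\mathcal L^1+D^cv+\sum_{t\in J_v}[v](t)\delta_t$.

\subsection{$GBD$ and $GSBD$ functions}
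For $\xi\in S^{d-1}$, $y\in\Pi^\xi:=\xi^\perp$, $B\subset\R^d$ and $u\colon\Omega\to\R^d$, let
\[
B_{\xi,y}:=\{t\in\R: y+t\xi\in B\},\qquad u^{\xi,y}(t):=\la u(y+t\xi),\xi\ra .
\]

\begin{defn}[\cite{DM}]\label{def:GBD}
The space $GBD(\Omega)$ consists of the measurable maps $u\colon\Omega\to\R^d$ for which some finite positive Radon measure $\lambda$ satisfies $|D_\xi\tau(\la u,\xi\ra)|\le\lambda$ for all $\xi\in S^{d-1}$ and all $\tau\in C^1(\R)$ with $|\tau|\le\frac12$ and $0\le\tau'\le1$. Such a map is in $GSBD(\Omega)$ if $u^{\xi,y}\in SBV_{\rm loc}(\Omega_{\xi,y})$ for every $\xi$ and $\hd$-a.e.\ $y\in\Pi^\xi$.
\end{defn}

\begin{thm}[{\cite[Theorems 3.5, 6.2, 8.1 and 9.1]{DM}}]\label{thm:DM}
Let $u\in GBD(\Omega)$. Then $u$ has an approximate symmetric gradient $\E u\in L^1(\Omega;\R^{d\times d}_{sym})$. Its jump set $J_u$, on which $[u]:=u^+-u^-\ne0$, is countably $\hd$-rectifiable, with normal $\nu_u$. For every $\xi\in S^{d-1}$ and $\hd$-a.e.\ $y\in\Pi^\xi$, the slice $v=u^{\xi,y}$ is in $BV_{\rm loc}(\Omega_{\xi,y})$ and
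\begin{enumerate}
\item[(a)] $\dot v(t)=\la\E u(y+t\xi)\xi,\xi\ra$ for a.e.\ $t$;
\item[(b)] $J_v\subset(J_u)_{\xi,y}$, and $|[v](t)|=|\la[u](y+t\xi),\xi\ra|$ for $t\in(J_u)_{\xi,y}$.
\end{enumerate}
\end{thm}

The space $GSBD^p(\Omega)$ consists of the $u\in GSBD(\Omega)$ with $\E u\in L^p$ and $\hd(J_u)<\infty$.

\subsection{Some lemmas}
We need three textbook facts. The first is the area formula \cite[Theorem~2.91]{AFP}: if $J$ is a countably $\hd$-rectifiable Borel set with normal $\nu$, and $\gamma\ge0$ is Borel, then
\begin{equation}\label{area}
\int_{\Pi^\xi}\sum_{t\in J_{\xi,y}}\gamma(y+t\xi)\dd\hd(y)=\int_J\gamma\,|\la\nu,\xi\ra|\dd\hd .
\end{equation}
The second concerns the Minkowski content \cite[3.2.39]{Fed}: if $K$ is a finite disjoint union of compact subsets of Lipschitz graphs (a finite set, if $d=1$), then
\begin{equation}\label{mink}
\lim_{r\to0}\frac{\Ld(\{\dist(\cdot,K)<r\})}{2r}=\hd(K).
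\end{equation}
The third is the slicing of a directional derivative \cite[Sections 2.5 and 3.11]{AFP}. Let $w,q\in L^1(\Omega;\mathbb C)$, and let $D_\xi w$ be a finite measure. Then $w_y:=w(y+\cdot\,\xi)$ is in $BV(\Omega_{\xi,y})$ for a.e.\ $y$ and, with $q_y:=q(y+\cdot\,\xi)$, every Borel set $B\subset\Omega$ satisfies
\begin{equation}\label{slice}
|D_\xi w-q\Ld|(B)=\int_{\Pi^\xi}|Dw_y-q_y\mathcal L^1|(B_{\xi,y})\dd\hd(y).
\end{equation}

The following standard construction pushes $\Omega$ into itself.

\begin{lem}\label{lem:push}
There is $X\in C_c^\infty(\R^d;\R^d)$ such that, for all small $h>0$, the diffeomorphism $\Phi_h:=\mathrm{id}+hX$ of $\R^d$ satisfies $\overline B_{\sqrt d\,h}(\Phi_h(x))\subset\Omega$ for every $x\in\Omega$.
\end{lem}

\begin{proof}
There are a finite open cover $(U_l)$ of $\overline\Omega$, vectors $X_l$ and $t_0>0$ such that $x+t(X_l+b)\in\Omega$ whenever $x\in U_l\cap\Omega$, $|b|\le\sqrt d$ and $0\le t\le t_0$. Indeed, take $X_l=0$ near an interior point, and the upward vector of length $\sqrt d(1+L)$ where $\Omega$ is the epigraph of an $L$-Lipschitz function. Let $X:=\sum_l\varrho_lX_l$, where the $\varrho_l\in C_c^\infty(U_l;[0,1])$ have sum $1$ on $\overline\Omega$. One goes from $x\in\Omega$ to $\Phi_h(x)+hb$ by the successive steps $h\varrho_l(x)(X_l+b)$. If the $l$-th step is nonzero, it starts within $O(h)$ of $\operatorname{supp}\varrho_l$, hence in $U_l$. So no step leaves $\Omega$.
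\end{proof}

\begin{oss}\label{rem:op}
Let $1\le q<\infty$. If uniformly bounded linear operators $T_j$ on $L^q$ converge to the identity on $C_c$, then $w_j\to w$ implies $T_jw_j\to w$ in $L^q$. As $\e,h\to0$, this applies to averaging over $\e$-balls on $L^1(\R^d)$, to $\M_\e$ on $L^1(\Omega)$ (whose norm is at most $1/\kappa$), and to $w\mapsto w\circ\Phi_h$ on $L^q(\R^d)$.
\end{oss}

\subsection{$\Gamma$-convergence}
A family $(F_\e)$ $\Gamma$-converges to $F$ in $L^1$ if two conditions hold for each $u$. First, $F(u)\le\liminf_jF_{\e_j}(u_j)$ whenever $\e_j\to0$ and $u_j\to u$ in $L^1$. Second, there are $v_\e\to u$ in $L^1$ with $\limsup_{\e\to0}F_\e(v_\e)\le F(u)$.

\section{The non-local model and main results}\label{sec:model}

Let $f\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with
\begin{equation}\label{hf}
\lim_{t\to0^+}\frac{f(t)}t=\alpha\in(0,\infty),\qquad\lim_{t\to\infty}f(t)=\beta\in(0,\infty).
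\end{equation}
(Lower semicontinuity of $f$, assumed in \cite{SS}, will not be needed.) Then there are $c_1,c_2>0$ such that
\begin{equation}\label{fbounds}
c_1\min\{t,1\}\le f(t)\le\min\{c_2t,\beta\}\qquad\text{for }t\ge0 .
\end{equation}
Let $W\colon\R^{d\times d}_{sym}\to[0,\infty)$ be convex and satisfy, for some $c,C>0$,
\begin{equation}\label{hW}
W(0)=0,\qquad c|M|^p\le W(M)\le C(1+|M|^p).
\end{equation}
We set
\begin{align*}
F_\e(u)&:=\frac1\e\int_\Omega f\big(\e\M_\e W(\E u)\big)\dd x&&\text{for }u\in W^{1,p}(\Omega;\R^d),\\
F(u)&:=\alpha\int_\Omega W(\E u)\dd x+2\beta\,\hd(J_u)&&\text{for }u\in GSBD^p(\Omega)\cap L^1(\Omega;\R^d),
\end{align*}
and extend both functionals by $+\infty$ to $L^1(\Omega;\R^d)$.

\begin{thm}[{\cite[Theorem 3.1]{SS}}]\label{thm:main}
Assume \eqref{hf} and \eqref{hW}.
\begin{enumerate}
\item[(i)] There is $c_0=c_0(f,\Omega)>0$ with the following property. If $\sup_\e F_\e(u_\e)<\infty$, there are $\overline u_\e\in GSBV^p(\Omega;\R^d)$ such that $\overline u_\e-u_\e\to0$ in measure as $\e\to0$ and
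\[
F_\e(u_\e)\ge c_0\Big(\int_\Omega W(\E\overline u_\e)\dd x+2\hd(J_{\overline u_\e})\Big).
\]
\item[(ii)] $F_\e$ $\Gamma$-converges to $F$ in $L^1(\Omega;\R^d)$ as $\e\to0$.
\end{enumerate}
\end{thm}

The second result adds a term that enforces compactness in $L^1$. Let $\psi\colon[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with
\begin{equation}\label{hpsi}
\begin{gathered}
\psi(0)=0,\qquad\psi(s+t)\le C(\psi(s)+\psi(t)),\\
\psi(s)\le C(1+s^p),\qquad\lim_{s\to\infty}\psi(s)/s=\infty .
\end{gathered}
\end{equation}
Put $G_\e(u):=F_\e(u)+\int_\Omega\psi(|u|)\dd x$ and $G(u):=F(u)+\int_\Omega\psi(|u|)\dd x$.

\begin{thm}[{\cite[Theorem 3.2]{SS}}]\label{thm:main2}
Assume \eqref{hf}, \eqref{hW} and \eqref{hpsi}.
\begin{enumerate}
\item[(i)] If $\e_j\to0$ and $\sup_jG_{\e_j}(u_j)<\infty$, then $(u_j)$ is relatively compact in $L^1(\Omega;\R^d)$.
\item[(ii)] $G_\e$ $\Gamma$-converges to $G$ in $L^1(\Omega;\R^d)$ as $\e\to0$.
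\end{enumerate}
\end{thm}

\section{Compactness}\label{sec:comp}

One cut-off function serves both for compactness and for the lower bound.

\begin{lem}\label{lem:cutoff}
Let $\e,\delta\in(0,1)$ and $u\in W^{1,p}(\Omega;\R^d)$. On $\Omega$, define
\[
g:=\e\M_\e W(\E u),\qquad\Sigma:=\{g>1/\delta\},\qquad
\phi:=\Big(1-\frac{\dist(\cdot,\Omega\setminus\Sigma)}{(1-\delta)\e}\Big)^+,
\]
with $\phi:=0$ if $\Sigma=\Omega$. Then, for a constant $C_\delta$ depending only on $\delta$, $f$ and $\Omega$,
\begin{gather}
\Ld(\{\phi\ne1\})\le C_\delta\,\e F_\e(u),\label{c1}\\
(1-\delta)f(1/\delta)\int_\Omega|\nabla\phi|\dd x\le\frac1\e\int_\Sigma f(g)\dd x\le F_\e(u),\label{c2}\\
\int_{\{\phi>0\}}W(\E u)\dd x\le C_\delta F_\e(u).\label{c3}
\end{gather}
\end{lem}

\begin{proof}
Outside $\Sigma$ we have $\phi=1$, and hence $\nabla\phi=0$ a.e. On $\Sigma$ we have $f(g)\ge f(1/\delta)$ and $|\nabla\phi|\le1/((1-\delta)\e)$ a.e. This gives \eqref{c1} and \eqref{c2}.

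For \eqref{c3}, let $r:=\delta\e/2$ and
\[
m(x):=\frac1{\omega_d\e^{d-1}}\int_{B_r(x)\cap\{\phi>0\}}W(\E u)\dd y,\qquad x\in\Omega .
\]
Then $m(x)\le g(x')$ whenever $x'\in\Omega$ and $B_r(x)\subset B_\e(x')$. We can always take $x'=x$. If $B_r(x)$ meets $\{\phi>0\}$, we can also take some $x'\in\Omega\setminus\Sigma$, because $2r+(1-\delta)\e=\e$. Otherwise $m(x)=0$. Hence $m\le\min\{g,1/\delta\}\le f(g)/(c_1\delta)$. By Fubini's theorem and \eqref{kappa},
\[
\kappa\Big(\frac\delta2\Big)^d\int_{\{\phi>0\}}W(\E u)\dd y\le\frac1\e\int_\Omega m\dd x\le\frac{F_\e(u)}{c_1\delta}.\qedhere
\]
\end{proof}

We will exploit these bounds through the product rule. If $u\in W^{1,p}(\Omega;\R^d)$, $\phi$ is Lipschitz, $\xi\in\R^d$, and $\tau\in C^1(\R;\mathbb C)$ has bounded derivative, then
\begin{equation}\label{product}
\partial_\xi\big(\phi\,\tau(\la u,\xi\ra)\big)-\tau'(\la u,\xi\ra)\,\la\phi\,\E u\,\xi,\xi\ra=\tau(\la u,\xi\ra)\,\partial_\xi\phi .
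\end{equation}

\begin{prop}\label{prop:comp}
Assertion {\rm(i)} holds in both Theorem~\ref{thm:main} and Theorem~\ref{thm:main2}.
\end{prop}

\begin{proof}
\emph{Theorem~\ref{thm:main}(i).} For $\e\ge1$ take $\overline u_\e:=0$. For $\e<1$, let $\phi$ be the cut-off of $u_\e$ with $\delta=\frac12$. By the coarea formula, some set $A=\{\phi>s\}$ with $0<s<1$ has perimeter in $\Omega$ at most $\int_\Omega|\nabla\phi|\dd x$. Then $\overline u_\e:=\chi_Au_\e$ belongs to $GSBV^p(\Omega;\R^d)$, with $\E\overline u_\e=\chi_A\E u_\e$ and $\hd(J_{\overline u_\e})\le\int_\Omega|\nabla\phi|\dd x$. The assertion follows from \eqref{c1}--\eqref{c3} and $W(0)=0$.

\emph{Theorem~\ref{thm:main2}(i).} We use the argument of nearby directions from \cite[Section~10]{DM}; see also \cite{AlT}. By \eqref{hpsi}, $(u_j)$ is bounded in $L^1$ and equi-integrable. Let $\phi_j$ be the cut-off of $u_j$ with $\e=\e_j$ and $\delta=\frac12$. For $\xi\in\R^d$ let $w_j^\xi:=\phi_j\ee^{\ii\la u_j,\xi\ra}$, extended by zero to $\R^d$. By \eqref{hW}, \eqref{c2}--\eqref{product} and $\hd(\partial\Omega)<\infty$, we have $|D_\xi w_j^\xi|(\R^d)\le C(\xi)$ for all $j$. Also $\|w_j^\xi-w_j^\eta\|_{L^1}\le C|\xi-\eta|$. So, for any basis $\eta_1,\dots,\eta_d$ of $\R^d$ and $z=\sum_lt_l\eta_l$,
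\[
\|w_j^\xi(\cdot+z)-w_j^\xi\|_{L^1}\le\sum_{l=1}^d\big(2C|\xi-\eta_l|+C(\eta_l)|t_l|\big).
\]
The basis can be chosen in any neighbourhood of $\xi$. Thus $(w_j^\xi)_j$ is relatively compact in $L^1$ by the Fr\'echet--Kolmogorov criterion. By \eqref{c1}, so is $(\sin\la u_j,\xi\ra)_j$ in $L^1(\Omega)$, for every $\xi$. Finally, equi-integrability gives $t^{-1}\sin\la u_j,t\xi\ra\to\la u_j,\xi\ra$ in $L^1(\Omega)$ as $t\to0$, uniformly in $j$. Hence each component of $(u_j)$ is totally bounded in $L^1(\Omega)$.
\end{proof}

\section{Estimate from below of the $\Gamma$-limit}\label{sec:below}

\subsection{A closure lemma}
We now pass to the limit in \eqref{product}.

\begin{lem}\label{lem:closure}
Let $u_j\in W^{1,p}(\Omega;\R^d)$ and let $\phi_j\colon\Omega\to[0,1]$ be Lipschitz. Suppose that $u_j\to u$ and $\phi_j\to1$ in measure, and that
$\sup_j(\|\phi_j\E u_j\|_{L^p}+\|\nabla\phi_j\|_{L^1})<\infty$.
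Then $u\in GSBD^p(\Omega)$,
\[
\phi_j\E u_j\rightharpoonup\E u\ \text{ in }L^p,\qquad\text{and}\qquad2\hd(J_u)\le\liminf_{j\to\infty}\int_\Omega|\nabla\phi_j|\dd x .
\]
\end{lem}

\begin{proof}
Arguing along subsequences, we may assume that $\phi_j\E u_j\rightharpoonup E$ in $L^p$ and that $|\nabla\phi_j|\Ld$ converges weakly$^*$ to a finite measure $\mu$ on $\Omega$. It suffices to show that $u\in GSBD(\Omega)$, $\E u=E$ and $2\hd(J_u)\le\mu(\Omega)$.

Fix $\xi\in S^{d-1}$ and $\tau\in C^1(\R;\mathbb C)$ with $|\tau|\le1$ and $\tau'$ bounded. By dominated convergence, $\phi_j\tau(\la u_j,\xi\ra)\to\tau(\la u,\xi\ra)$ and $\tau'(\la u_j,\xi\ra)\to\tau'(\la u,\xi\ra)$ in $L^{p/(p-1)}$. So the left-hand side of \eqref{product}, written for $u_j$ and $\phi_j$, converges in distributions. The right-hand side has modulus at most $|\nabla\phi_j|$. Therefore
\begin{equation}\label{limit}
\big|D_\xi\tau(\la u,\xi\ra)-\tau'(\la u,\xi\ra)\la E\xi,\xi\ra\Ld\big|\le\mu
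\end{equation}
as measures. In particular $u\in GBD(\Omega)$, with $\lambda=|E|\Ld+\mu$ in Definition~\ref{def:GBD}.

Now take $\tau(s)=\ee^{\ii ks}$ with $k>0$. Write $v:=u^{\xi,y}$ and $q(t):=\la E(y+t\xi)\xi,\xi\ra$. For a.e.\ $y$, the chain rule in $BV$ \cite[Theorem~3.96]{AFP} gives
\[
\big|D\tau(v)-\tau'(v)q\,\mathcal L^1\big|=k|\dot v-q|\,\mathcal L^1+k|D^cv|+\sum_{t\in J_v}\big|\ee^{\ii k[v](t)}-1\big|\,\delta_t ,
\]
since $|\tau'|\equiv k$ and the three parts are mutually singular. Integrate in $y$ and use \eqref{slice}, Theorem~\ref{thm:DM}(b) and \eqref{area}. Then \eqref{limit} becomes
\begin{multline}\label{key}
k\int_{\Pi^\xi}\Big(\int_{B_{\xi,y}}|\dot v-q|\dd t+|D^cv|(B_{\xi,y})\Big)\dd\hd(y)\\
+\int_{B\cap J_u}\big|\ee^{\ii k\la[u],\xi\ra}-1\big|\,|\la\nu_u,\xi\ra|\dd\hd\le\mu(B)
\end{multline}
for every Borel set $B\subset\Omega$.

Taking $B=\Omega$ and letting $k\to\infty$, we find $D^cv=0$ and $\dot v=q$ for a.e.\ $y$. Since $\xi$ is arbitrary, $u\in GSBD(\Omega)$, and $\E u=E$ by Theorem~\ref{thm:DM}(a).

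Let $\Theta$ be the density of the absolutely continuous part of $\mu$ with respect to the $\sigma$-finite measure $\hd|_{J_u}$. By \eqref{key}, at $\hd$-a.e.\ point of $J_u$,
\[
\Theta\ge\big|\ee^{\ii k\la[u],\xi\ra}-1\big|\,|\la\nu_u,\xi\ra|
\]
for a countable dense set of pairs $(k,\xi)$, and so for all pairs by continuity. Since $[u]\ne0$, we can take $\xi$ arbitrarily close to $\nu_u$ with $\la[u],\xi\ra\ne0$, and then $k=\pi/|\la[u],\xi\ra|$. Thus $\Theta\ge2$, and $2\hd(J_u)\le\mu(\Omega)$.
\end{proof}

\subsection{Proof of the $\Gamma$-liminf inequality}

\begin{prop}\label{prop:lower}
If $\e_j\to0$ and $u_j\to u$ in $L^1(\Omega;\R^d)$, then
\[
F(u)\le\liminf_{j\to\infty}F_{\e_j}(u_j),\qquad G(u)\le\liminf_{j\to\infty}G_{\e_j}(u_j).
\]
\end{prop}

\begin{proof}
The second inequality follows from the first by Fatou's lemma. For the first, we may assume that $F_{\e_j}(u_j)$ is bounded and converges to some $L$. Fix $\delta\in(0,1)$, and let $g_j,\Sigma_j,\phi_j$ be given by Lemma~\ref{lem:cutoff} for $u_j$ and $\e_j$. By \eqref{c1}--\eqref{c3} and \eqref{hW}, Lemma~\ref{lem:closure} applies. In particular $u\in GSBD^p(\Omega)$.

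The set $A_j:=\{g_j\le\delta\}$ is disjoint from $\Sigma_j$, and $\Ld(\Omega\setminus A_j)\le\e_jF_{\e_j}(u_j)/f(\delta)\to0$. By Remark~\ref{rem:op}, the functions
\[
\theta_j(y):=\frac{\Ld(A_j\cap B_{\e_j}(y))}{\omega_d\e_j^d}\in[0,1]
\]
tend to $1$ in $L^1(\Omega)$. Hence $\theta_j\phi_j\E u_j\rightharpoonup\E u$ in $L^p$. Let $\alpha_\delta:=\inf_{0<t\le\delta}f(t)/t$. Fubini's theorem, the convexity of $W$ and $W(0)=0$ give
\begin{align*}
\frac1{\e_j}\int_{A_j}f(g_j)\dd x&\ge\alpha_\delta\int_{A_j}\M_{\e_j}W(\E u_j)\dd x\\
&\ge\alpha_\delta\int_\Omega\theta_jW(\E u_j)\dd y\ge\alpha_\delta\int_\Omega W(\theta_j\phi_j\E u_j)\dd y .
\end{align*}
Adding the contribution \eqref{c2} of $\Sigma_j$, we obtain
\[
F_{\e_j}(u_j)\ge\alpha_\delta\int_\Omega W(\theta_j\phi_j\E u_j)\dd x+(1-\delta)f(1/\delta)\int_\Omega|\nabla\phi_j|\dd x .
\]
By the weak lower semicontinuity of convex integrals and Lemma~\ref{lem:closure},
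\[
L\ge\alpha_\delta\int_\Omega W(\E u)\dd x+2(1-\delta)f(1/\delta)\,\hd(J_u).
\]
The right-hand side tends to $F(u)$ as $\delta\to0$.
\end{proof}

\section{Estimate from above of the $\Gamma$-limit}\label{sec:above}

Let $u\in GSBD^p(\Omega)\cap L^1(\Omega;\R^d)$. We fix Borel representatives of $u$ and $\E u$ and extend both by zero to $\R^d$. The interpolation below is that of \cite{CFI}; we prove the properties we need.

\begin{lem}\label{lem:interp}
Let $K\subset J_u$ be compact and let $\eta>\hd(J_u\setminus K)$. For all small $h>0$ there are a Lipschitz map $u_h\colon\R^d\to\R^d$, a grid of closed cubes of side $h$, and a division of the cubes contained in $\Omega$ into good and bad ones, with the following properties. Here $\Omega_h$ is the union of the good cubes.
\begin{enumerate}
\item[(a)] At most $C_d\,\eta h^{1-d}$ bad cubes are disjoint from $K$, with $C_d$ depending only on $d$.
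\item[(b)] $|u_h|\le1/h$ on $\Omega_h$.
\item[(c)] $\|u_h-u\|_{L^1(\R^d)}+\int_{\Omega_h}|\E u_h-\E u|^p\dd x\to0$ as $h\to0$.
\end{enumerate}
If $\psi$ is as in \eqref{hpsi} and $\psi(|u|)\in L^1$, we may also require that
\begin{enumerate}
\item[(d)] $\psi(|u_h|)\le\Psi_h$ a.e., where $\Psi_h\to\psi(|u|)$ in $L^1(\R^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q:=[0,1]^d$, $V:=\{0,1\}^d$ and $Q_z:=z+hQ$. For a shift $s\in Q$, consider the grid of cubes $Q_z$ with $z\in Z_s:=h(s+\mathbb Z^d)$. Divide $Q$ into the $d!$ simplices on which the order of the coordinates is fixed, and divide each $Q_z$ likewise. This is the Freudenthal triangulation of $\R^d$. Let $u_h$ be the continuous map that is affine on each simplex and equals $u$ on $Z_s$.

Call a cube $Q_z\subset\Omega$ \emph{bad} if a segment joining two of its vertices meets $J_u$, or if $|u|>1/h$ at one of its vertices. Call it \emph{good} otherwise. Then (b) holds. We prove the other properties on average over $s$, using
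\begin{equation}\label{mean}
\int_Qh^d\sum_{z\in Z_s}\gamma(z)\dd s=\int_{\R^d}\gamma\dd z\qquad\text{for measurable }\gamma\ge0 .
\end{equation}

\emph{Step 1: the bad cubes.} Let $a\ne b\in V$. The set of $z$ such that $[z+ha,z+hb]$ meets $J_u\setminus K$ is a projection of a Borel set, so it is measurable. By Fubini's theorem and \eqref{area}, its measure is at most $\sqrt d\,h\eta$. Moreover
\[
\Ld(\{|u|>1/h\})\le h\int_{\{|u|>1/h\}}|u|\dd x=o(h).
\]
By \eqref{mean}, for small $h$ the number $n_h(s)$ of bad cubes disjoint from $K$ has mean at most $C\eta h^{1-d}$, where $C$ depends only on $d$.

\emph{Step 2: the interpolation errors.} For a Borel function $w\in L^q(\R^d)$, $1\le q<\infty$, and any $a\in Q$, formula \eqref{mean} gives
\begin{equation}\label{transl}
\int_Q\sum_{z\in Z_s}\int_{Q_z}|w(z+ha)-w(x)|^q\dd x\dd s\le\sup_{|b|\le\sqrt d\,h}\|w(\cdot+b)-w\|_{L^q}^q,
\end{equation}
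and the right-hand side tends to $0$ with $h$. On $Q_z$ we have $|u_h-u|\le\sum_{a\in V}|u(z+ha)-u|$. So the mean of $\|u_h-u\|_{L^1}$ tends to $0$. For (d), set $\Psi_h:=\max_{a\in V}\psi(|u(z+ha)|)$ in the interior of $Q_z$. Then $\psi(|u_h|)\le\Psi_h$, and the mean of $\|\Psi_h-\psi(|u|)\|_{L^1}$ tends to $0$ in the same way.

We turn to the strain. In any fixed direction, almost every slice of $u$ is in $SBV_{\rm loc}$ and jumps only on $J_u$. By Theorem~\ref{thm:DM}(a) and Fubini's theorem, the following therefore holds for a.e.\ $s$. If $T$ is a simplex of a good cube $Q_z$ and $[z+ha,z+hb]$ is an edge of $T$, then, with $\zeta:=b-a$,
\[
\la\E u_h|_T\,\zeta,\zeta\ra=\frac{\la u(z+hb)-u(z+ha),\zeta\ra}h=\int_0^1\la\E u(z+ha+th\zeta)\zeta,\zeta\ra\dd t .
\]
By polarization, $M\mapsto\max_\zeta|\la M\zeta,\zeta\ra|$ is a norm on symmetric matrices when $\zeta$ ranges over the edges of a simplex. Subtracting $\la\E u(x)\zeta,\zeta\ra$ and using Jensen's inequality, we get for a.e.\ $x$ in a good cube $Q_z$
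\[
|\E u_h(x)-\E u(x)|^p\le C\sum_{a\ne b\in V}\int_0^1\big|\E u\big(z+h(a+t(b-a))\big)-\E u(x)\big|^p\dd t ,
\]
with $C=C(d,p)$. By \eqref{transl}, the mean of $\int_{\Omega_h}|\E u_h-\E u|^p\dd x$ tends to $0$.

\emph{Step 3: the choice of the shift.} Let $R_h(s)$ be the sum of the errors in Step~2. By Markov's inequality, on a set of shifts of measure at least $1/3$ both $n_h(s)$ and $R_h(s)$ are at most three times their means. Any such shift $s=s(h)$ will do.
\end{proof}

\begin{prop}\label{prop:upper}
Let $u\in GSBD^p(\Omega)\cap L^1(\Omega;\R^d)$. There are Lipschitz maps $v_\e\to u$ in $L^1(\Omega;\R^d)$ with $\limsup_{\e\to0}F_\e(v_\e)\le F(u)$. If $G(u)<\infty$, they can be chosen so that also $\limsup_{\e\to0}G_\e(v_\e)\le G(u)$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$. By a diagonal argument it suffices to prove the inequalities up to an error $C\delta$, with $C$ independent of $\delta$. By rectifiability and inner regularity, there is a compact set $K\subset J_u$ as in \eqref{mink} with $\hd(J_u\setminus K)<\delta^d$. Apply Lemma~\ref{lem:interp} with $\eta:=\delta^d$ and $h:=\delta\e$. With $\Phi_h=\mathrm{id}+hX$ from Lemma~\ref{lem:push}, define for small $\e$
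\[
v_\e:=(\nabla\Phi_h)^T\,(u_h\circ\Phi_h).
\]
This is the usual pull-back of $u_h$ as a one-form. It is Lipschitz, and $v_\e\to u$ in $L^1$ by (c) and Remark~\ref{rem:op}. Its strain does not involve the skew part of $\nabla u_h$: denoting components by superscripts,
\begin{equation}\label{pull}
\E v_\e=(\nabla\Phi_h)^T\big((\E u_h)\circ\Phi_h\big)\nabla\Phi_h+h\sum_{l=1}^d(u_h^l\circ\Phi_h)\,\nabla^2X^l .
\end{equation}

\emph{Step 1: near the bad cubes.} Let $N_\e$ be the set of points at distance less than $\e+h\|X\|_\infty$ from a bad cube, and let $r:=\e+h(\|X\|_\infty+\sqrt d)\le(1+C\delta)\e$. By (a), $N_\e$ is covered by $\{\dist(\cdot,K)<r\}$ and at most $C_d\,\delta\e^{1-d}$ balls of radius $r$. Hence \eqref{mink} gives
\begin{equation}\label{tube}
\limsup_{\e\to0}\frac{\Ld(N_\e)}\e\le2(1+C\delta)\hd(J_u)+C\delta .
\end{equation}

\emph{Step 2: away from the bad cubes.} Every point of $\Omega\setminus\Omega_h$ lies in $N_\e$ or within $\sqrt d\,h$ of $\partial\Omega$, so $\Ld(\Omega\setminus\Omega_h)\to0$. By (c), $\chi_{\Omega_h}\E u_h\to\E u$ in $L^p(\R^d)$. By (b),
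\[
\int_{\Omega_h}|hu_h|^p\dd x\le h\|u_h\|_{L^1}\to0 .
\]
Put $\chi_\e:=\chi_{\Omega_h}\circ\Phi_h$. Then \eqref{pull} and Remark~\ref{rem:op} show that $\chi_\e\E v_\e\to\E u$ in $L^p$. By \eqref{hW}, the continuity of $W$ and Remark~\ref{rem:op} again,
\[
m_\e:=\M_\e W(\chi_\e\E v_\e)\to W(\E u)\qquad\text{in }L^1(\Omega).
\]

Let $x\in\Omega\setminus N_\e$ and $x'\in B_\e(x)\cap\Omega$. A cube of the grid that contains $\Phi_h(x')$ lies in $\Omega$, by Lemma~\ref{lem:push}. It is good, because $|\Phi_h(x')-x|<\e+h\|X\|_\infty$. Thus $\chi_\e=1$ on $B_\e(x)\cap\Omega$. Using $f\le\beta$ on $N_\e$, we conclude that
\[
F_\e(v_\e)\le\int_\Omega\frac{f(\e m_\e)}\e\dd x+\beta\,\frac{\Ld(N_\e)}\e .
\]
The integrand tends to $\alpha W(\E u)$ in measure by \eqref{hf}, and it is at most $c_2m_\e$ by \eqref{fbounds}. Vitali's theorem and \eqref{tube} give $\limsup_{\e\to0}F_\e(v_\e)\le F(u)+C\delta$.

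Finally, let $G(u)<\infty$. For small $\e$, \eqref{hpsi} and (d) give
$\psi(|v_\e|)\le\psi(2|u_h\circ\Phi_h|)\le C\,\Psi_h\circ\Phi_h$.
The right-hand side converges in $L^1$ by Remark~\ref{rem:op}. By Vitali's theorem, $\int_\Omega\psi(|v_\e|)\dd x\to\int_\Omega\psi(|u|)\dd x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
In both theorems, part (i) is Proposition~\ref{prop:comp}. Part (ii) follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}, since the upper bound is trivial where the limit functional is infinite.
\end{proof}

\end{document}
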